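# Twisted cup products and fundamental classes from arbitrary link diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nosaka identified a diagrammatic trilinear form with the twisted triple cup product of a link exterior, for hyperbolic links and for prime knots that are neither cable nor torus knots. We prove this equality for every link. We extend it to all dimensions, and to spatial graphs and other singular or non-orientable links. We also give a diagram formula for the fundamental class in relative group homology, in every dimension and with no malnormality hypothesis.

## 1. Introduction

Let $L\subset S^3$ be an oriented link with exterior $E$, let $f:\pi_1E\to G$ be a homomorphism, and let $M$ be a right $G$-module. A colouring of a diagram assigns to each arc a pair $(a,g)\in M\times G$, where $g$ is the image of its meridian, subject to the crossing rule
$$(a,g)\lhd(b,h)=\big((a-b)h+b,\ h^{-1}gh\big).$$
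Regions are coloured by the same rule $a\mapsto(a-b)h+b$, starting from $0$ on the unbounded region. Colourings modulo constants form $H^1(E,\partial E;M)$ [N1].

For a $G$-invariant homomorphism $\psi:M_0\otimes M_1\otimes M_2\to A$ and three colourings, Nosaka [N3] defines
$$\mathcal T_\psi=\sum_\tau\epsilon_\tau\,\psi\big((\rho_0-a_0)(1-g),\ a_1-b_1,\ b_2(1-h^{-1})\big).\tag{1}$$
Here $\epsilon_\tau$ is the sign of the crossing $\tau$. In the $i$-th colouring, $\rho_i$, $(a_i,g)$ and $(b_i,h)$ are the colours of the source region, the adjacent under-arc and the over-arc, as usual for shadow invariants [CKS]. (In [N3] the sign is absorbed into a factor $1-g^{\epsilon_\tau}$. Note that $(\rho'-a)(1-g^{-1})=-(\rho-a)(1-g)$ for the colour $\rho'$ across the under-arc.)

### Previously known results

The strongest results I know are due to Nosaka.

* If $L$ is hyperbolic, or a prime knot that is neither a cable nor a torus knot, then $\mathcal T_\psi$ is the triple cup product. For the $(m,n)$-torus knot this holds modulo $mn$ [N3, Theorems 2.5 and 2.6].
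* For the first class of links, the value of a relative 3-cocycle of $(G;K_1,\dots,K_m)$ on $f_*[E,\partial E]$ is a shadow quandle cocycle invariant. Here the meridians are central in the $K_i$, and the $K_i$ must be malnormal, or finite of order invertible in the coefficients [N2, Theorem 2.3]. That paper also treats cable knots modulo certain integers.

Both results use the chain map of Inoue and Kabaya [IK], who related it to triangulations of classical link complements. More recent work gives a related chain map for Seifert hypersurfaces [In] and a space-level model of the Inoue–Kabaya map [N4].

### New results

**Theorem 1.** *For every diagram of every oriented link in $S^3$, and all $f$, $M_i$ and $\psi$, colourings with classes $u_i\in H^1(E,\partial E;M_i)$ satisfy*
$$\mathcal T_\psi=\langle\psi_*(u_0\smile u_1\smile u_2),[E,\partial E]\rangle .$$

The orientation is fixed in §2. The equality is exact, and covers torus, cable and composite knots and split links.

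Theorem 1 is a special case of Theorem 2, which computes the $(d+1)$-fold twisted cup product for codimension-two submanifolds and polyhedra in $S^{d+1}$. Theorem 3 removes the restrictions on the link type from the second result above, together with the malnormality and finiteness assumptions. It also holds in every dimension.

Section 6 gives three applications:

* the cup product form of cyclic branched covers of any degree;
* a non-zero $\mathcal T_\psi$ for $SL_2(\mathbb C)$ acting on $\mathbb C^3$, which answers the problem in [N3, Remark 4.1];
* a lower bound of 13 for the triple point number of any hyperbolic surface-link.

The method is to build a classifying map by following vertical rays. Outside one ball, its image has dimension less than that of $E$. The fundamental class is then a sum of local degrees at the crossings.

## 2. Notation and the general theorems

### Diagrams

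Fix $d\ge2$ and an orientation of $\mathbb R^d$. Give $S^{d+1}=(\mathbb R^d\times\mathbb R)\cup\{\infty\}$ the product orientation. The last coordinate is the height.

Let $K\subset\mathbb R^d\times\mathbb R$ be a non-empty closed smooth submanifold, or a compact polyhedron, of codimension two. Let $V$ be a closed tubular or regular neighbourhood of $K$, and put $E=S^{d+1}\setminus\operatorname{int}V$.

A point $\tau\in\mathbb R^d$ is a *crossing* if it has a chart $O_\tau\cong[-1,1]^d$, with coordinates $t_1,\dots,t_d$ centred at $\tau$, over which $K$ consists of $d$ disjoint sheets, the $j$-th from the bottom being a graph over $\{t_j=0\}$. Put $\epsilon_\tau=1$ if the chart is positively oriented, and $\epsilon_\tau=-1$ otherwise. After shrinking the chart, there are disjoint closed intervals $I_1<\dots<I_d$ such that sheet $j$ lies in $O_\tau\times\operatorname{int}I_j$ and $O_\tau\times I_j\subset\operatorname{int}V$.

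We say $K$ is *in diagram position* if it has finitely many crossings and every other vertical line meets it in at most $d-1$ points. Examples are:

* all diagrams of links and spatial graphs ($d=2$);
* all broken surface diagrams, orientable or not, with or without branch points ($d=3$);
* submanifolds whose projection is a self-transverse immersion (any $d$).

A closed oriented smooth submanifold of codimension two has trivial normal bundle. By the compression theorem [RS], it is therefore isotopic to one of the last kind.

If $K$ is an oriented manifold, we let $t_j$ increase along the co-orientation of the projected sheet. Otherwise any chart will do. For $d=2$ we orient the plane clockwise, so that $\epsilon_\tau$ is the usual sign.

### Labels

Choose a cylinder $P=D\times[-T,T]$, with $D$ a disc, that contains $V$ in its interior. Use the ball $Z=S^{d+1}\setminus\operatorname{int}P$ as base point, and put $\Gamma=\pi_1(S^{d+1}\setminus K)$.

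The universal cover consists of classes of paths ending in $Z$, and $\Gamma$ acts on it on the right. Let $\tilde Z$ be the preferred lift of $Z$. A path from $Z$ to $Z$ representing $g$ lifts to a path from $\tilde Zg$ to $\tilde Z$.

Let $Q$ be the set of components of the preimage of $V\setminus K$, which we call *collars*. Thus $Q=\pi_0(\partial\tilde E)$. For an oriented link, $Q$ is the link quandle [J].

A *labelling* consists of a homomorphism $f:\Gamma\to G$, a right $G$-set $X$, an $f$-equivariant map $Q\to X$, and a point $o\in X$. Each collar is labelled by its image in $X$, and $\tilde Zg$ is labelled by $og$. We usually omit $f$ from the notation.

Fix a crossing. For $\iota\in\{0,1\}^d$, let $O^\iota\subset O_\tau$ be the closed orthant where $t_j\ge0$ if $\iota_j=1$ and $t_j\le0$ if $\iota_j=0$. Let $\ell_\iota$ be an upward vertical segment crossing $P$ over the interior of $O^\iota$.

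Lift $\ell_\iota$ so that it ends in $\tilde Z$. Let $x_0^\iota$ be the label of its initial point, and let $x_j^\iota$ be the label of the collar it meets at heights $I_j$. Put
$$x_j=x_j^{0},\qquad g_j=[\ell_0]^{-1}[\ell_{\mathbf e_j}],$$
where $\mathbf e_j$ is the $j$-th unit vector.

For an oriented link, $x_0$ is the shadow label of the source region. For $j\geq1$, $x_j$ and $g_j$ are the usual quandle label and Wirtinger meridian of the $j$-th sheet next to that region.

### Cup products

For a right $\Gamma$-module $M$, an *$M$-colouring* is a function $c:Q\to M$ such that $z(g)=c(xg)-c(x)g$ does not depend on $x$. Then $z(hg)=z(h)g+z(g)$.

Write $\Delta_X=\ker(\mathbb ZX\to\mathbb Z)$. Since $H_0(\tilde E,\partial\tilde E)=0$ and $H_1(\tilde E,\partial\tilde E)=\Delta_Q$, we have
$$H^1(E,\partial E;M)=\operatorname{Hom}_\Gamma(\Delta_Q,M).$$
This is the group of $M$-colourings modulo constants. We let the class of $c$ take the value $c(x)-c(y)$ on a path from the boundary component $x$ to the component $y$.

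For the next theorem take $G=\Gamma$, $X=Q\sqcup\Gamma$ and $o=1$. Extend each colouring to $X$ by $c(g)=z(g)$. Then $c(o)=0$, and $c(xg)=c(x)g+z(g)$ on all of $X$.

**Theorem 2.** *Let $K$ be in diagram position. For $0\le i\le d$, let $c_i$ be an $M_i$-colouring with class $u_i$. Let $\psi:M_0\otimes\dots\otimes M_d\to A$ be $\Gamma$-invariant. At each crossing put $x_{d+1}=o$ and*
$$e_i=c_i(x_i)-c_i(x_{i+1}),\qquad w_0=e_0,\qquad w_i=\big(w_{i-1}(1-g_i)\big)\otimes e_i,$$
*with the diagonal action on tensor products. Then*
$$\langle\psi_*(u_0\smile\dots\smile u_d),[E,\partial E]\rangle=\sum_\tau\epsilon_\tau\,\psi(w_d).$$

In particular, vertices of graphs and branch points of surfaces contribute nothing. Applied to a spine, the theorem computes the triple cup product of any handlebody-knot exterior; compare [N3, Remark 2.4].

### Relative group homology

For $X=\bigsqcup K_i\backslash G$, let $H_*(G,X)$ be the homology of the pair given by $\bigsqcup BK_i\to BG$. A labelling determines a class $f_*[E,\partial E]\in H_{d+1}(G,X)$.

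Let $C(G)$ be the normalized homogeneous bar resolution. The chain map of the pair is the surjection $(\mathbb ZX\otimes C(G))_G\to C(G)_G$. Hence
$$H_{k+1}(G,X)=H_k\big((\Delta_X\otimes C(G))_G\big).$$
We fix this identification at chain level so that the connecting map is induced by $\Delta_X\subset\mathbb ZX$.

For $J\subset\{1,\dots,k\}$, let $g_J$ be the product of the $g_j$, $j\in J$, in increasing order. Put
$$\square(g_1,\dots,g_k)=\sum_{\sigma\in\mathfrak S_k}\operatorname{sgn}(\sigma)\,\big(1,\ g_{\{\sigma1\}}^{-1},\ g_{\{\sigma1,\sigma2\}}^{-1},\ \dots,\ g_{\{\sigma1,\dots,\sigma k\}}^{-1}\big).$$
This is the familiar triangulated cube that compares the rack space [FRS] with $BG$.

**Theorem 3.** *Let $K$ be a closed oriented smooth submanifold whose projection is a self-transverse immersion.*

*(a) For every labelling, $f_*[E,\partial E]$ is represented by*
$$(-1)^d\sum_\tau\epsilon_\tau\,(x_1-x_0)\otimes\square(g_1,\dots,g_d).$$

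*(b) Suppose $\kappa:X\to G$ satisfies $\kappa(xg)=g^{-1}\kappa(x)g$ and $x\kappa(x)=x$, so that $x\lhd y=x\kappa(y)$ is a quandle. For each $\theta\in H^{d+1}(G,X;A)$ there is an explicit quandle $(d+1)$-cocycle $\phi$, independent of $K$, such that*
$$\langle\theta,f_*[E,\partial E]\rangle=\sum_\tau\epsilon_\tau\,\phi(x_0,\dots,x_d)$$
*for every labelling with $g_j=\kappa(x_j)$ at all crossings.*

Part (b) applies whenever $f$ sends the $i$-th peripheral subgroup into $K_i$ and its meridian $\mathfrak m_i$ to a central element of $K_i$: take $\kappa(K_ig)=g^{-1}f(\mathfrak m_i)g$. For a twisted coefficient module $A$, the pairing takes values in $A_G$, and one applies (b) to $A_G$.

## 3. The fundamental class in the simplex on $X$

**Lemma 4.** *At a crossing, $x_jg_j=x_j$ for $j\ge1$, and*
$$[\ell_\iota]=[\ell_0]\,g_1^{\iota_1}\cdots g_d^{\iota_d},\qquad x_j^\iota=x_j\,g_{j+1}^{\iota_{j+1}}\cdots g_d^{\iota_d}\quad(0\le j\le d).$$

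*Proof.* Cut the segments at the discs $O_\tau\times\{\max I_j\}$, which lie in $V\setminus K$. Consider paths up to homotopy with ends moving in these discs or in $Z$. The piece of $\ell_\iota$ that passes sheet $j$ depends only on $\iota_j$. Call it $\alpha_j(\iota_j)$, and write $\alpha_j=\alpha_j(0)$. We suppress the common final piece.

Then $g_j=(\alpha_j\cdots\alpha_d)^{-1}\alpha_j(1)\alpha_{j+1}\cdots\alpha_d$. Descending induction gives
$$\alpha_j(\iota_j)\cdots\alpha_d(\iota_d)=\alpha_j\cdots\alpha_d\;g_j^{\iota_j}\cdots g_d^{\iota_d}.$$
The label $x_j^\iota$ is represented by the path $\alpha_{j+1}(\iota_{j+1})\cdots\alpha_d(\iota_d)$, so both formulas follow. Finally, $\alpha_j^{-1}\alpha_j(1)$ is homotopic to a loop in $V\setminus K$, so $g_j$ fixes $x_j$. ∎

Let $\mathcal S(X)$ be the realization of the simplicial set whose $k$-simplices are the tuples $(y_0,\dots,y_k)\in X^{k+1}$. It is contractible, by prepending the vertex $o$. Its cellular chain complex $C(X)$ is generated by the tuples, modulo those with two equal neighbours. The cellular chain complex of $\mathcal S(X)/G$ is $C(X)_G$.

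On the standard simplex we use the positively oriented coordinates
$$\nabla^k=\{1=n_0\ge n_1\ge\dots\ge n_k\ge n_{k+1}=0\},$$
in which vertex $j$ has barycentric weight $n_j-n_{j+1}$. Points of $\mathcal S(X)$ are then step functions $(0,1)\to X$, up to finitely many values. The point $n$ of the simplex $(y_0,\dots,y_k)$ is the function equal to $y_j$ on $(n_{j+1},n_j)$.

Call an equivariant map $\tilde E\to\mathcal S(X)$ *admissible* if it sends each boundary component to the vertex given by its label. The action on $\tilde E$ is free and $\mathcal S(X)$ is contractible. So admissible maps exist, and any two are equivariantly homotopic relative to the boundary. They all send $[E,\partial E]$ to the same class
$$[K]_X\in H_{d+1}(\mathcal S(X)/G,\ \text{vertices})=H_{d+1}(C(X)_G).$$
An admissible map extends by constants over the collars, so this class does not depend on $V$.

**Proposition 5.** *If $K$ is in diagram position, then $[K]_X$ is represented by*
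$$\sum_\tau\epsilon_\tau\sum_{\iota\in\{0,1\}^d}(-1)^{|\iota|}\,(x_0^\iota,x_1^\iota,\dots,x_d^\iota,o),\qquad |\iota|=\textstyle\sum_j\iota_j.$$

The inner sum is the Inoue–Kabaya chain. For classical links, its interpretation as four tetrahedra at each crossing is due to [IK]. The following proof uses no decomposition of $E$ into tetrahedra.

*Proof.* **Step 1: a cut-off function.** Take the charts $O_\tau$ disjoint. Suppose $b\in D$ has $k$ points of $K$ above it. Then $b$ has a closed neighbourhood $O$, with disjoint closed intervals $I_1<\dots<I_k$, such that each $O\times I_j$ lies in $\operatorname{int}V$ and the part of $K$ over $O$ lies in $\bigcup_jO\times\operatorname{int}I_j$.

Cover $D\setminus\bigcup\operatorname{int}O_\tau$ by finitely many such sets with $k\le d-1$. Call these sets and the $O_\tau$ *patches*.

Let $Y\subset P$ be the union of

* the sets $O\times\big([-T,T]\setminus\bigcup_j\operatorname{int}I_j\big)$, for all patches $O$;
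* the sets $\{t\in O_\tau:|t_j|=1\}\times I_j$, for all $\tau$ and $j$.

The set $Y$ is compact and misses $K$. Choose a smaller tubular or regular neighbourhood $V_0$ that misses $Y$. Choose a continuous $\eta:P\to[0,1]$ equal to $1$ on $Y$ and to $0$ on $V_0$. Then $\eta<1$ only inside $\operatorname{int}V$. We compute with the exterior of $V_0$.

**Step 2: the map over $P$.** Let $\tilde y$ lie over $y\in P\setminus K$, and let $r\in(0,1)$. Follow the lifted upward ray from $\tilde y$, and stop at the first point where $\eta\le r$. If there is no such point, stop at the top of $P$.

The ray stops before it meets $K$, either in a collar or in a lift of $Z$. Let $F(\tilde y)(r)$ be the label of the stopping point. This rule is equivariant.

Over a patch with $k$ intervals, let $\eta_j(y)$ be the minimum of $\eta$ on the part of the upward ray from $y$ with heights in $I_j$. Set $\eta_j(y)=1$ if that part is empty. These functions are continuous, because $\eta=1$ at the ends of $I_j$. Put
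$$n_j=\min(\eta_1,\dots,\eta_j).$$
The ray stops in $I_j$ exactly when $n_j\le r<n_{j-1}$, and the label is the same for all such $r$. So $F(\tilde y)$ is the point $(n_1,\dots,n_k)$ of a $k$-simplex of $\mathcal S(X)$.

To see that $F$ is continuous over the patch, fix $\tilde y$. If its ray meets $K$, truncate it at an earlier point of $\operatorname{int}V_0$ above $y$. Nearby rays, truncated at the same height, miss $K$, lift continuously, and have already stopped. If the ray misses $K$, nearby rays lift continuously all the way to the top. In both cases each vertex that receives positive weight near $\tilde y$ has a constant label. Thus $F$ is locally a continuous map into one simplex.

We conclude that $F$ maps the preimage of $P\setminus K$ continuously into the $d$-skeleton. Over $D\setminus\bigcup\operatorname{int}O_\tau$ it maps into the $(d-1)$-skeleton. Over $V_0\setminus K$ it equals the label of the collar. On the top and sides of $\partial\tilde Z$ it equals $o$.

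**Step 3: the ball.** Extend $F$ over $\tilde Z$ by coning from $o$, and over the other lifts of $Z$ by equivariance. The result is admissible.

Let $\zeta\in C_d(X)$ be the cellular cycle $F_*[\partial\tilde Z]$. Everything outside $Z$ maps to the $d$-skeleton. So $[K]_X$ is represented by the cone $o*\zeta$, obtained by prepending $o$ to each tuple of $\zeta$.

**Step 4: local degrees.** Only the bottom face of $\partial\tilde Z$ over the charts $O_\tau$ contributes to $\zeta$. The outward normal of $Z$ points up there. So this face carries $(-1)^d$ times the orientation of $\mathbb R^d$.

On the orthant $O^\iota$ of this face, $F$ is the composite
$$O^\iota\xrightarrow{(\eta_1,\dots,\eta_d)}[0,1]^d\xrightarrow{\text{running minimum}}\nabla^d\longrightarrow\mathcal S(X).$$
The last map is the simplex $(x_1^\iota,\dots,x_d^\iota,o)[\ell_\iota]^{-1}$. The translation appears because the rays now start in $\tilde Z$.

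We have $\eta_j=0$ where $t_j=0$, and $\eta_j=1$ where $|t_j|=1$. So the first map is linearly homotopic, through maps preserving faces, to $(|t_1|,\dots,|t_d|)$. Its degree in the coordinates $t$ is $(-1)^{d-|\iota|}$.

The second map sends boundary to boundary. An interior point of $\nabla^d$ has exactly one preimage, near which the map is the identity. So its degree is $1$.

The total degree is $(-1)^d\epsilon_\tau(-1)^{d-|\iota|}=\epsilon_\tau(-1)^{|\iota|}$. Prepending $o$ to the simplex and translating by $[\ell_\iota]$ gives $(x_0^\iota,\dots,x_d^\iota,o)$. ∎

## 4. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* Triangulate $E$ and order its vertices. Label the vertices of $\tilde E$ equivariantly by elements of $X$, giving each boundary vertex the label of its component. This defines a simplicial admissible map $F$.

The cochain $(y,y')\mapsto c_i(y)-c_i(y')$ on $C(X)$ is an equivariant cocycle. Its pull-back by $F$ vanishes on $\partial\tilde E$ and represents $u_i$. By the Alexander–Whitney formula, $\psi_*(u_0\smile\dots\smile u_d)$ is represented by the pull-back of the invariant cocycle
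$$\Theta(y_0,\dots,y_{d+1})=\psi\Big(\bigotimes_{i=0}^d\big(c_i(y_i)-c_i(y_{i+1})\big)\Big).\tag{2}$$
Its value on $[E,\partial E]$ is therefore $\Theta([K]_X)$.

Put $x_{d+1}^\iota=o$. By Lemma 4, including $x_{i+1}g_{i+1}=x_{i+1}$ for $i<d$,
$$c_i(x_i^\iota)-c_i(x_{i+1}^\iota)=e_i\,g_{i+1}^{\iota_{i+1}}\cdots g_d^{\iota_d}.$$
Expanding the recursion for $w_d$ gives
$$w_d=\sum_\iota(-1)^{|\iota|}\bigotimes_{i=0}^d e_i\,g_{i+1}^{\iota_{i+1}}\cdots g_d^{\iota_d}.$$
Proposition 5 now gives $\Theta([K]_X)=\sum_\tau\epsilon_\tau\psi(w_d)$. ∎

*Proof of Theorem 1.* We first match the two notions of colouring. Let $c$ be an $M$-colouring, and let an arc have label $x\in Q$ and meridian $h$. Since $xh=x$, we have $z(h)=c(x)(1-h)$. Hence
$$c(yh)=(c(y)-c(x))h+c(x)\qquad(y\in Q\sqcup\Gamma).$$
So $c$ colours arcs and regions by the rules of §1, with $0$ on the unbounded region.

Conversely, by the presentation of the link quandle [J], a diagram colouring extends to a quandle map $Q\to M\times G$. Its first coordinate satisfies the displayed equation for $y\in Q$. Meridians generate $\Gamma$, so this coordinate is an $M$-colouring. This is Nosaka's identification: his relative cocycle consists of $z$ and the values of $c$ on chosen boundary components.

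For $d=2$, invariance of $\psi$ gives
$$\psi(w_2)=\psi\big((e_0(1-g_1)\otimes e_1)(1-g_2)\otimes e_2\big)=\psi\big(e_0(1-g_1),\ e_1,\ e_2(1-g_2^{-1})\big).$$
Here $e_0=\rho_0-a_0$, $e_1=a_1-b_1$, $e_2=b_2$, $g_1=g$ and $g_2=h$. This is the weight in (1). ∎

## 5. Proof of Theorem 3

The space $\mathcal S(G)$ is a model of $EG$, and the pair that defines $H_*(G,X)$ is $(X\times\mathcal S(G))/G\to\mathcal S(G)/G$. Any equivariant map $\tilde E\to\mathcal S(G)$, together with the boundary labels, computes $f_*[E,\partial E]$.

Put $E_0=E\setminus\operatorname{int}Z$, and label the new boundary component $\partial\tilde Zg$ by $og$. The labelled manifolds $E$ and $E_0$ define the same class. Indeed, the classifying map is defined on the pair $(E,\partial E\sqcup Z)$, in whose homology their fundamental classes agree.

**Step 1: a ribbon.** Take $V$ to be a thin round tube. Let $\nu$ be the horizontal unit normal field of $K$ that gives the co-orientation. For $\delta>0$ much smaller than the radius of $V$, put
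$$K_r=\{y+r\delta\nu(y):y\in K\},\qquad 0\le r\le1.$$
These copies of $K$ fill an embedded ribbon in $\operatorname{int}V$, and $S^{d+1}\setminus K_r$ deformation retracts onto $E$.

The ribbon, slightly extended, projects to $\mathbb R^d$ by a local diffeomorphism. So each ribbon sheet over a point $b$ defines a function $r_j$ near $b$, namely its parameter $r$. By compactness and self-transversality, the following hold for small $\delta$.

* The functions $r_j$ at any point are part of a local coordinate system. In particular there are at most $d$ of them.
* There are $d$ sheets only over small cubes $C_\tau=\{0\le r_1,\dots,r_d\le1\}$, one at each crossing. Numbered from the bottom, these coordinates have orientation $\epsilon_\tau$.

**Step 2: a map into the $d$-skeleton.** Let $\tilde y\in\tilde E_0$. For all but finitely many $r$, the upward ray from $y$ misses $K_r$. Lift it from $\tilde y$ to the universal cover of $S^{d+1}\setminus K_r$. If it ends in $\tilde Zg$, put $F(\tilde y)(r)=f(g)$. This rule is equivariant, and it makes sense over a neighbourhood of $E_0$.

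Fix a point with $k$ ribbon sheets above it. Near it, $F(\tilde y)(r)$ is locally constant in $(\tilde y,r)$ away from the walls $r=r_j(y)$. In coordinates that include the $r_j$, the sets on which all $r_j-r$ have prescribed signs are convex. So the value depends only on those signs.

On each closed set where the order of the $r_j$ is fixed, $F$ therefore maps into a single $k$-simplex. Its coordinates are the $r_j$, truncated to $[0,1]$ and arranged in decreasing order. Thus $F:\tilde E_0\to\mathcal S(G)$ is continuous, with image in the $d$-skeleton.

Our class consequently comes from the pair of $d$-skeleta. For that pair, $H_{d+1}$ is the group of $d$-cycles of $(\Delta_X\otimes C(G))_G$, and the connecting map is its inclusion into $(\mathbb ZX\otimes C_d(G))_G$. By naturality, our class is represented by the cellular image of $[\partial E_0]$ in the latter group.

**Step 3: local degrees.** A point can map to an open $d$-cell only if it lies over some $C_\tau$, below the lowest sheet. Such points of $E_0$ form a vertical column. The column meets $\partial E_0$ in a floor on $\partial Z$ and a roof on $\partial V$, each projecting homeomorphically onto $C_\tau$. The roof carries $(-1)^d$ times the orientation of $\mathbb R^d$, and the floor carries the opposite orientation.

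Lift the column so that its floor lies in $\tilde Z[\ell_0]$. Then the floor has label $x_0$, the roof has label $x_1$, and $F$ is independent of the height.

Given $r$, put $J=\{j:r_j>r\}$, and let $\iota$ be its indicator function. Move $r$ to $0$, and move the ray so that the signs of all $r_j-r$ stay fixed. The ray from the floor becomes $\ell_\iota$. By Lemma 4, its lift ends in $\tilde Zg_J^{-1}$.

So the part of $C_\tau$ where $r_{\sigma1}\ge\dots\ge r_{\sigma d}$ maps to the $\sigma$-th simplex of $\square(g_1,\dots,g_d)$, with coordinates $n_j=r_{\sigma j}$. Its degree is $\epsilon_\tau\operatorname{sgn}\sigma$. The roof and the floor together contribute
$$(-1)^d\epsilon_\tau(x_1-x_0)\otimes\square(g_1,\dots,g_d).$$
This proves (a).

**Step 4: the cocycle.** For any tuple in $X$ with $k\ge1$, write $g_i=\kappa(x_i)$ and define
$$\Phi(x_0,\dots,x_k)=(x_1-x_0)\otimes\square(g_1,\dots,g_k).$$
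This vanishes if $x_0=x_1$. It also vanishes if $x_i=x_{i+1}$ for some $i\ge1$, because the transposition $(i\ \,i{+}1)$ then cancels the terms of $\square$ in pairs.

The faces of the cube give, in coinvariants,
$$\partial\big(m\otimes\square(g_1,\dots,g_k)\big)=\sum_{i=1}^k(-1)^i\Big[m\otimes\square(\dots,\widehat{g_i},\dots)-mg_i\otimes\square(g_1^{g_i},\dots,g_{i-1}^{g_i},g_{i+1},\dots,g_k)\Big],$$
where $g^h=h^{-1}gh$. The quandle boundary is
$$\partial(x_0,\dots,x_k)=\sum_{i=1}^k(-1)^i\big[(\dots,\widehat{x_i},\dots)-(x_0g_i,\dots,x_{i-1}g_i,x_{i+1},\dots,x_k)\big].$$

Take $k\ge2$ and $m=x_1-x_0$. The brackets with $i\ge2$ correspond under $\Phi$. For $i=1$, both give $(x_0g_1-x_0)\otimes\square(g_2,\dots,g_k)$, since $x_1g_1=x_1$. Hence $\partial\Phi=\Phi\partial$.

Represent $\theta$ by a $d$-cocycle on $(\Delta_X\otimes C(G))_G$. Then $\phi=(-1)^d\,\theta\circ\Phi$ is a quandle $(d+1)$-cocycle, and (b) follows from (a). ∎

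## 6. Applications

### Cyclic branched covers

Nosaka [N3, Theorem 3.1] treats 3-fold covers of his class of links. Theorem 1 allows any degree and any link type.

**Corollary 6.** *Let $\Sigma$ be the $k$-fold cyclic cover of $S^3$ branched over $L$, and let $R$ be a commutative ring. Assume that $L$ is a knot or that $k\in R^\times$. Let every meridian act on $M=R^k$ by the cyclic shift, and put $\psi(a,b,c)=\sum_i a_ib_ic_i$. Then the $M$-colourings surject onto $H^1(\Sigma;R)$, and $\mathcal T_\psi$ is the pull-back of the triple cup product form of $\Sigma$.*

*Proof.* Let $\tilde L\subset\Sigma$ be the preimage of $L$. Cochains on $E$ with values in $M$ are $R$-cochains on its $k$-fold cover, and $\psi$ multiplies them and sums over the sheets. By excision and Theorem 1, $\mathcal T_\psi$ is the cup product form on $H^1(\Sigma,\tilde L;R)$.

It remains to see that every $u\in H^1(\Sigma;R)$ restricts to zero on $\tilde L$. For a knot, $\tilde L$ bounds a lifted Seifert surface. In general, the sum of the deck translates of $u$ is zero, by transfer to $S^3$. The deck group fixes $\tilde L$ pointwise, so $ku|_{\tilde L}=0$. ∎

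### A non-zero form for a Lie group

Nosaka found only zero forms for $SL_2$, and asked for non-zero examples coming from Lie groups [N3, Remark 4.1]. The following example was suggested by the well-known Euclidean orbifold of order three on the figure-eight knot.

**Proposition 7.** *The group of $4_1\#4_1\#4_1$ has a representation with dense image in $SO(3)$, and an $\mathbb R^3$-colouring $c$, such that $\mathcal T_{\det}(c,c,c)=24$. Hence $\mathcal T_{\det}\neq0$ also for a Zariski dense representation in $SL_2(\mathbb C)$, with $M=\mathbb C^3$ the adjoint module.*

*Proof.* Close the second and third strands of the braid $(\sigma_1\sigma_2^{-1})^2$ on the right. This gives a long figure-eight knot from an arc $\mathsf A$ to an arc $\mathsf A'$. Its four crossings, in order, have signs $+,-,+,-$ and relations
$$\mathsf A\lhd\mathsf B=\mathsf D,\qquad\mathsf A'\lhd\mathsf D=\mathsf C,\qquad\mathsf B\lhd\mathsf A'=\mathsf C,\qquad\mathsf B\lhd\mathsf C=\mathsf D.$$
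If the left region has colour $0$, their source regions have colours $0$, $0\lhd\mathsf B$, $0$ and $0\lhd\mathsf A'$.

Put $v=(1,1,1)$. For every real $t$, the following assignment satisfies the relations.

| arc | vector | image of $(x,y,z)$ under the rotation |
|---|---|---|
| $\mathsf A$ | $(2,2,2)+tv$ | $(z,x,y)$ |
| $\mathsf B$ | $(1,1,0)+tv$ | $(-z,-x,y)$ |
| $\mathsf C$ | $(0,1,1)+tv$ | $(z,-x,-y)$ |
| $\mathsf D$ | $(-1,0,1)+tv$ | $(-z,x,-y)$ |
| $\mathsf A'$ | $tv$ | $(z,x,y)$ |

The first and third weights in (1) vanish, because the rotation of $\mathsf A$ and $\mathsf A'$ fixes $v$. The second and fourth are
$$-\begin{vmatrix}2+2t&1&-3-2t\\1&0&-1\\-1&1+2t&2t\end{vmatrix}=4t,\qquad-\begin{vmatrix}-1-2t&-2-2t&1\\1&0&-1\\1+2t&2+2t&1\end{vmatrix}=-4-4t.$$
Scale all vectors by $s$. The tangle then runs from the vector $s(t+2)v$ to $stv$, and has total weight $-4s^3$.

Stack the three tangles with $(s,t)=(1,2),(1,0),(-2,-2)$. The end vectors run through $4v,\,2v,\,0,\,4v$, so the colouring closes up on the right. The total weight is $-4(1+1-8)=24$.

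Now conjugate one tangle by a small non-trivial rotation about $v$. Its end colours and weights do not change. The image of the new representation contains the tetrahedral group and a non-trivial element as close to $1$ as we like. A proper closed subgroup of $SO(3)$ containing the tetrahedral group has order at most $60$, so the image is dense.

Finally, $H^2(E;\mathbb Z/2)=0$ for a knot, so the representation lifts to $SU(2)\subset SL_2(\mathbb C)$. Complexify the module. ∎

### Hyperbolic links in higher dimensions

Let $v_n$ be the largest volume of an ideal simplex in $\mathbb H^n$. It is attained by the regular simplex, and $v_4=0.2688\ldots$ [HM]. For $d=2$ the next bound is classical.

**Corollary 8.** *Let $K$ be a smooth submanifold in diagram position with $N$ crossings. If its complement is a complete hyperbolic manifold of finite volume, then*
$$\operatorname{vol}(S^{d+1}\setminus K)\le2^d\,v_{d+1}\,N,$$
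*and the form of Theorem 2 is non-zero for some coefficients. In particular, every diagram of a surface-link in $S^4$ with such a complement has at least $13$ triple points.*

Such surface-links exist in the standard 4-sphere [Iv].

*Proof.* Identify $Q$ with the set of parabolic fixed points. The signed volume of ideal simplices is an invariant cocycle $\mathrm{Vol}$ on $C(Q)$, bounded by $v_{d+1}$.

The complement is a union of finitely many convex ideal polyhedra [EP]. By induction on faces, choose an admissible map that sends each truncated lifted face $\Pi$ into the $(\dim\Pi)$-skeleton of $\mathcal S(\text{ideal vertices of }\Pi)$. By the same induction, the resulting chain, read as an affine chain in the Klein model, is a fundamental cycle of $(\Pi,\partial\Pi)$. Hence $|\mathrm{Vol}([K]_Q)|$ is the volume of the complement. Proposition 5 gives the inequality.

For non-vanishing, put $n=d+1$ and consider the equivariant map
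$$C_n(Q)/\partial C_{n+1}(Q)\to\Delta_Q^{\otimes n},\qquad(y_0,\dots,y_n)\mapsto\bigotimes_i(y_i-y_{i+1}).$$
It is well defined because it is a cup product of cocycles. It is onto by induction on $n$, varying the last vertex. If $Q$ is replaced by a finite set with $m$ elements, acyclicity shows that both sides are free of rank $(m-1)^n$. So the map is an isomorphism for finite sets, and hence for $Q$ by passing to direct limits. Thus $\mathrm{Vol}$ has the form (2), with $M_i=\Delta_Q$ and $c_i(y)=y-y_*$ for a fixed $y_*\in Q$.

For $d=3$, each cusp section is flat and is homotopy equivalent to a circle bundle over a component of $K$. Hence $\chi(K)=0$ and $\chi(E)=2$. By Gauss–Bonnet the volume is $8\pi^2/3$. Therefore $N\ge\pi^2/(3v_4)>12$. ∎
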